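\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Ex}{\mathbb{E}}

\title{Finding and Adapting Stable Matchings\\ in a Near-Linear Number of Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how quickly $n$ agents can reach a stable matching if, in each round, every agent may send $O(\log n)$ bits to each acceptable partner (the CONGEST model). Deferred acceptance needs $\Theta(n^2)$ rounds in the worst case, and to our knowledge no subquadratic bound was known for general instances.

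We show that a near-linear number of rounds suffices, which is optimal up to logarithmic factors. For \textsc{Stable Marriage}, we give a deterministic algorithm with $O(n\log^2 n)$ rounds. For \textsc{Stable Roommates}, we give a randomized algorithm with $O(n\log^8 n)$ rounds. Moreover, the time needed to adapt a matching depends essentially only on the amount of change that is necessary. If some stable matching differs from the current matching in at most $k$ pairs, then $k\cdot\operatorname{polylog} n$ rounds suffice to reach one that differs in $O(k\log n)$ pairs, also in the presence of forced pairs. Finally, in the marriage setting, $O(\varepsilon^{-1}\log^3 n)$ rounds suffice for a matching that is exactly stable after the removal of $\varepsilon n$ agents.
\end{abstract}

\section{Introduction}

Mira has founded a backup cooperative in which members pair up and store each other's data. Every member ranks the members whom they trust and communicates only with them. Mira would like the pairs to be stable, so that no two members have a reason to leave their partners for each other. She could have all rankings sent to her, but the network has bottlenecks. She could also let the members make proposals to each other, but a single rejection can start a chain that passes through the same members again and again. Later, some members revise their rankings and two others insist on being paired. Only a few pairs would have to change, and Mira hopes that the repair will be correspondingly quick.

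Formally, the graph of acceptable pairs is a communication network with $n$ agents and $m$ links, and each link carries $O(\log n)$ bits per round. We ask how many rounds are needed to \emph{find} a stable matching, and how many are needed to \emph{adapt} a given matching when a stable one is nearby. We consider \textsc{Stable Roommates} and its bipartite special case \textsc{Stable Marriage}, with strict and possibly incomplete preferences.

\paragraph{Related Work.}
The algorithm of Gale and Shapley~\cite{GS} is naturally distributed. It takes $O(m)$ rounds, and $\Theta(n^2)$ rounds in the worst case. Collecting the instance at one agent also takes $O(m)$ rounds, after which Irving's algorithm~\cite{Irv} solves \textsc{Stable Roommates}. We know of no better bound for general networks. (If the network is complete bipartite, collecting the instance takes only $O(n)$ rounds~\cite{OR}.) Paths give a lower bound of $\Omega(n)$~\cite{FKPS}, and Kipnis and Patt-Shamir~\cite{KP} proved a lower bound of $\Omega(\sqrt n/\log n)$ for networks of logarithmic diameter.

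Faster algorithms either restrict the preferences~\cite{AGL,HR,KW} or give up stability. Flor\'een et al.~\cite{FKPS} stop deferred acceptance early in networks of bounded degree. Ostrovsky and Rosenbaum~\cite{OR} obtain at most $\varepsilon m$ blocking pairs in polylogarithmically many rounds. Chang and Chatterjee~\cite{CC} recently reduced this to a constant number of rounds, using a few shared random bits. For \emph{maximum} matching, near-linear round complexity is known~\cite{AKO,IKY}.

Adapting stable matchings has mostly been studied in the centralized setting. Bredereck et al.~\cite{BCKLN} consider changed preferences. Boehmer and Heeger~\cite{BH}, whose paper is our starting point, consider forced and forbidden pairs. They solve the roommates problem with forced pairs in polynomial time and show that forbidden pairs make it NP-hard. Their algorithm begins by computing the rotation poset of the whole instance.

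We build on several known ideas. The linear inequalities that we use, and their self-duality, come from the polyhedral theory of stable matchings~\cite{AR,RRV}. Feder, Megiddo, and Plotkin~\cite{FMP} used this convex structure in a centralized parallel interior-point algorithm. Our fractional procedure is an instance of Nemirovski's mirror-prox method~\cite{Nem}. Our truncations are a robust version of the threshold rounding of Teo and Sethuraman~\cite{TS}. The bipartite double cover and medians of stable matchings are standard tools~\cite{DM,GI,TS}. Our splitting step is inspired by random-pivot algorithms for strongly connected components~\cite{FHP,Sch}.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
Task & Before & This paper & Lower bound\\
\midrule
\textsc{Stable Marriage} & $O(m)$ & $O(n\log^2 n)$ (Th.~\ref{th:sm}) & $\Omega(n)$\\
\quad removing $\varepsilon n$ agents & $O(1+m/(\varepsilon n))$ & $O(\varepsilon^{-1}\log^3 n)^*$ (Th.~\ref{th:eps}) & $\Omega(1/\varepsilon)$\\
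\textsc{Stable Roommates} & $O(m)$ & $O(n\log^8 n)^*$ (Th.~\ref{th:sr}) & $\Omega(n)$\\
Adapting, marriage & $O(m)$ & $O(k\log^3 n)$ (Th.~\ref{th:adapt}) & $\Omega(k)$\\
Adapting, roommates & $O(m)$ & $O(k\log^9 n)^*$ (Th.~\ref{th:adapt}) & $\Omega(k)$\\
\bottomrule
\end{tabular}
\caption{Numbers of rounds. Starred algorithms are randomized. The earlier bounds come from deferred acceptance (stopped early in the second row) or from collecting the instance. The lower bounds follow from Proposition~\ref{pr:lb}.}
\label{tab}
\end{table}

\paragraph{Our Contributions.}
We determine the worst-case round complexity of finding and of adapting stable matchings up to logarithmic factors; see Table~\ref{tab}.

In Section~\ref{sec:sm}, we treat \textsc{Stable Marriage}. The agents run a multiplicative update on weights of pairs. The resulting weights are only approximately stable, but we show that they allow the agents to discard about half of the pairs without any loss. Repeating this yields an exactly stable matching (Theorem~\ref{th:sm}). With less accurate weights, only a few agents are lost in each repetition (Theorem~\ref{th:eps}).

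In Section~\ref{sec:sr}, we prove our main result, the near-linear bound for \textsc{Stable Roommates} (Theorem~\ref{th:sr}). Here the weights can be useless, since they may be the average of two opposite solutions. We break this symmetry by a random objective function, which splits the instance into smaller independent parts.

In Section~\ref{sec:adapt}, we start the update at the current matching. This confines the problem to $O(k\log n)$ agents, whatever the size and diameter of the network (Theorem~\ref{th:adapt}). We then apply the result to forced and forbidden pairs (Corollary~\ref{cor}).

\section{Preliminaries}

An instance of \textsc{Stable Roommates} (SR) is a simple graph $G=(V,E)$ with $n\ge2$ \emph{agents} and $m$ \emph{pairs}, together with a strict order $\succ_v$ on the pairs containing $v$, for each agent $v$. In \textsc{Stable Marriage} (SM), the graph is bipartite with \emph{men} $U$ and \emph{women} $W$. For a matching $N$, let $V(N)$ be the set of matched agents. A pair $e\notin N$ \emph{blocks} $N$ if neither of its agents has a pair in $N$ that it prefers to $e$. A matching without blocking pairs is \emph{stable}, and an instance with a stable matching is \emph{solvable}. We use the following classical results.

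\begin{fact}[\cite{GS,GI}]\label{fact}
Every SM instance is solvable, and all its stable matchings match the same agents. If $N$ and $N'$ are stable, then there is a stable matching $N\vee N'$ in which each matched man has the better and each matched woman has the worse of their pairs in $N$ and $N'$. There is also a stable matching $N\wedge N'$ with the roles reversed.
\end{fact}

\paragraph{The Model.}
Each agent knows $n$, its own preferences, an identifier of $O(\log n)$ bits, and, in SM, its side. In each round, it can send $O(\log n)$ bits along each of its pairs. At the end, every agent must know its partner. Throughout, $q$ is a commonly known upper bound on the number of agents in a connected component; one can always take $q=n$. In $O(q)$ rounds, all components can simultaneously elect leaders, build spanning trees, compute sums, and broadcast a message. ``With high probability'' means with probability at least $1-1/n$.

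\paragraph{Weights and Slacks.}
We identify matchings with their incidence vectors. For $x\in\mathbb R^E$, the \emph{load} $x(v)$ is the sum of $x_e$ over the pairs $e\ni v$. We write $x(\succ_v e)$ and $x(\succeq_v e)$ for the corresponding sums over the pairs that $v$ prefers strictly, respectively weakly, to $e$. The \emph{slack} of $e=\{u,v\}$ is
\[
s_e(x)=x_e+x(\succ_u e)+x(\succ_v e)-1 .
\]
Thus $s(x)=Ax-\mathbf 1$ for a $0/1$-matrix $A$. For a matching $N$, we have $s_e(N)=0$ if $e\in N$, $s_e(N)=-1$ if $e$ blocks $N$, and $s_e(N)\ge0$ otherwise. Expanding the squares gives $\ip{Ax}{x}=\frac12\sum_v x(v)^2$. Since $s(x)-s(N)=A(x-N)$ and $\ip{s(N)}{N}=0$, it follows that
\begin{equation}\label{eq:id}
\ip{s(x)}{x-N}=\frac12\sum_{v}\bigl(x(v)-N(v)\bigr)^2+\ip{s(N)}{x}.
\end{equation}
In particular, the left-hand side is nonnegative if $x\ge0$ and $N$ is stable. We say that $x\ge0$ has \emph{error} at most $g$ if $\ip{s(x)}{x-N}\le g$ for every matching $N$.

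\section{Stable Marriage}\label{sec:sm}

We first compute weights with small error (Section~\ref{sub:w}) and show how to use them to shorten the preference lists (Section~\ref{sub:t}). We then present the algorithms (Section~\ref{sub:a}). Lemmas~\ref{lem:dyn} and~\ref{lem:trunc} do not require $G$ to be bipartite.

\subsection{Computing Weights}\label{sub:w}

The following lemma has two optional inputs: a starting matching $M_1$, needed in Section~\ref{sec:adapt}, and a perturbation $c$, needed in Section~\ref{sec:sr}. Its guarantees also hold for each connected component separately.

\begin{lemma}\label{lem:dyn}
There is a constant $C$ with the following property. Let $M_1$ be a matching, let $c\in[-\frac1{10},\frac1{10}]^E$, let $T\le n^{O(1)}$, and put $F(x)=s(x)+c$. In $O(T)$ rounds, the agents can deterministically compute $x\ge0$ with all loads at most $4$ such that:
\begin{enumerate}
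\item[(a)] $\ip{F(x)}{x-z}\le C(d+1)\log n/T$ for every $z\ge0$ that has loads at most $1$ and differs from $M_1$ in at most $d$ entries;
\item[(b)] $F_e(x)\ge -C\log n/T$ for every pair $e$;
\item[(c)] if $c=0$ and $M^*$ is a stable matching with $|M^*\triangle M_1|\le k$, then $\sum_{e\notin M^*}x_e\le C(k+1)\log n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau=1/100$. Set $x^0_e=1$ for $e\in M_1$ and $x^0_e=n^{-3}$ otherwise. For $t=0,\dots,T-1$, compute
\[
y^t_e=x^t_e\exp\bigl(-\tau F_e(x^t)\bigr),\qquad x^{t+1}_e=x^t_e\exp\bigl(-\tau F_e(y^t)\bigr).
\]
The output is the average $x$ of $y^0,\dots,y^{T-1}$. To evaluate $F_e$, the two agents of $e$ exchange one prefix sum each. We first assume exact arithmetic.

\emph{The loads stay bounded.} We show by induction that all loads of $x^t$ are at most $3$. This holds for $t=0$. If it holds for $t$, then $F_e(x^t)\in[-1.1,5.1]$, and hence $0.95x^t\le y^t\le1.02x^t$. In particular, the loads of $y^t$ are at most $4$. For $e\ni v$, we get $F_e(y^t)\ge0.95\,x^t(\succeq_v e)-1.1$. Comparing a Riemann sum of a decreasing function with its integral yields
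\[
x^{t+1}(v)\le\int_0^3\exp\bigl(\tau(1.1-0.95\,\sigma)\bigr)\,d\sigma\le3\,(1-0.00325+0.0004)<3 .
\]
Here we used $e^a\le1+a+a^2$, and that the exponent has mean $-0.00325$ and absolute value at most $0.02$.

\emph{One step.} Fix $t$ and write $y=y^t$, $p=\tau F(x^t)$, and $\rho=\tau A(x^t-y)$. Then $\tau F(y)=p-\rho$, $x^t_e=y_ee^{p_e}$, and $x^{t+1}_e=y_ee^{\rho_e}$. All entries of $p$ and $\rho$ lie in $[-1,1]$, where $a^2/3\le e^a-1-a\le a^2$. Therefore,
\begin{align*}
\|x^{t+1}\|_1-\|x^t\|_1+\tau\ip{F(y)}{y}
&=\sum_e y_e\bigl[(e^{\rho_e}-1-\rho_e)-(e^{p_e}-1-p_e)\bigr]\\
&\le\sum_e y_e\bigl(\rho_e^2-p_e^2/3\bigr).
\end{align*}
Since $|x^t_f-y_f|\le2y_f|p_f|$, we have $|\rho_e|\le2\tau\sum_{v\in e}\sum_{f\ni v}y_f|p_f|$. The Cauchy--Schwarz inequality gives
\[
\sum_e y_e\rho_e^2\le8\tau^2\sum_v y(v)^2\sum_{f\ni v}y_fp_f^2\le256\tau^2\sum_f y_fp_f^2 .
\]
Hence $\|x^t\|_1-\|x^{t+1}\|_1\ge\tau\ip{F(y)}{y}$. For $z\ge0$, let $\KL(z,x)=\sum_e\bigl(z_e\ln(z_e/x_e)-z_e+x_e\bigr)$, where each summand is nonnegative. We obtain
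\begin{equation}\label{eq:step}
\KL(z,x^t)-\KL(z,x^{t+1})=\|x^t\|_1-\|x^{t+1}\|_1-\tau\ip{F(y)}{z}\ge\tau\ip{F(y)}{y-z}.
\end{equation}

\emph{The guarantees.} For $z$ as in (a), we have $\KL(z,x^0)\le3d\ln n+1$. The function $y\mapsto\ip{F(y)}{y-z}$ is convex, as its quadratic part is $\frac12\sum_v y(v)^2$. Summing \eqref{eq:step} over $t$ thus proves~(a). Since $F$ is affine, $F_e(x)=\ln(x_e^0/x_e^T)/(\tau T)\ge-\ln(3n^3)/(\tau T)$, which proves (b). For (c), the right-hand side of \eqref{eq:step} is nonnegative for $z=M^*$ by \eqref{eq:id}. So $\sum_{e\notin M^*}x^t_e\le\KL(M^*,x^t)\le3k\ln n+1$ for all $t$, and $y^t\le1.02x^t$.

\emph{Message length.} Let $\xi=(100nT)^{-4}$. The agents of $e$ store the logarithms of $x^t_e/x^0_e$ and $y^t_e/x^0_e$. They replace each value of $F_e$ by a common multiple of $\xi$ within distance $\xi$ of it, for which $O(\log n)$ bits suffice. The load bound has room for this change. The entries of $\rho$ change by at most $2\tau\xi$, so the bound on $\sum_e y_e\rho_e^2$ at most doubles, up to an additive $O(n\xi)$. As $512\tau^2<1/3$, inequality \eqref{eq:step} still holds up to an additive $O(n\xi)$. Finally, the output is rounded down to multiples of $\xi$. Altogether, the bounds in (a)--(c) change by $O(n^2T\xi)=O(1/T)$, which is absorbed by $C$.
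\end{proof}

With $M_1=\emptyset$ and $c=0$, the lemma gives error $O(q\log n/T)$ in each component.

\subsection{Truncating the Preferences}\label{sub:t}

Let $x\ge0$, and let each agent $v$ have a threshold $\theta_v>0$. In the \emph{truncation} of $G$, each agent $v$ deletes all pairs $e\ni v$ with $x(\succ_v e)\ge\theta_v$. We call $v$ \emph{committed} if $x(v)\ge\theta_v$. Only committed agents delete pairs, and the pairs deleted by a committed agent $v$ have total weight at most $x(v)-\theta_v$. A truncation is harmless as long as the committed agents end up matched.

\begin{lemma}\label{lem:trunc}
Let $N$ be a stable matching of the truncation, let $D$ be the set of committed agents not matched by $N$, and let $Y=V(N)\cup D$. Every pair blocking $N$ in $G$ contains an agent of $D$, and
\[
\frac12\sum_v\bigl(x(v)-\mathbf 1_Y(v)\bigr)^2+\sum_{v\in D}\Bigl(\theta_v-\frac12\Bigr)\le\ip{s(x)}{x-N}.
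\]
\end{lemma}

\begin{proof}
A blocking pair was deleted by some committed agent $v$. This agent prefers all its remaining pairs to the deleted one, so $v\in D$. Consequently, $\ip{s(N)}{x}\ge-\sum_{v\in D}(x(v)-\theta_v)$. Insert this into \eqref{eq:id} and use $\frac12x(v)^2-(x(v)-\theta_v)=\frac12(x(v)-1)^2+\theta_v-\frac12$.
\end{proof}

This bounds $|D|$ directly if all thresholds exceed $1/2$. In SM, one side may use a smaller threshold, because every matching matches equally many men and women.

\begin{lemma}\label{lem:bip}
Consider an SM instance, and let $x$ have error at most $g$. Let the men use threshold $\alpha$ and the women use threshold $\beta$, where $\alpha,\beta\ge\eta$ and $\alpha+\beta\ge1+2\eta$ for some $\eta\in(0,\frac12]$. For $N$ and $D$ as in Lemma~\ref{lem:trunc} and every stable matching $N^*$ of $G$,
\[
|D|+|V(N)\triangle V(N^*)|\le25g/\eta^3 .
\]
In particular, if $g<\eta^3/25$, then every stable matching of the truncation matches all committed agents and is stable in $G$.
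\end{lemma}

\begin{proof}
Let $a=|Y\triangle V(N^*)|$ and $d=\min\{|D\cap U|,|D\cap W|\}$. Both $V(N)$ and $V(N^*)$ contain as many men as women, so $|D|\le2d+a$. Group $2d$ agents of $D$ into man--woman couples. Each couple contributes at least $2\eta$ to $\sum_{v\in D}(\theta_v-\frac12)$, and each of the at most $a$ other agents contributes at least $\eta-\frac12$. Lemma~\ref{lem:trunc} yields
\begin{equation}\label{eq:bip}
\sum_v\bigl(x(v)-\mathbf 1_Y(v)\bigr)^2+4\eta d\le2g+(1-2\eta)a .
\end{equation}
By \eqref{eq:id}, we also have $\sum_v(x(v)-N^*(v))^2\le2g$. The triangle inequality gives
\[
\sqrt a\le\sqrt{2g}+\sqrt{2g+(1-2\eta)a}\le2\sqrt{2g}+(1-\eta)\sqrt a .
\]
Thus $a\le8g/\eta^2\le4g/\eta^3$, and \eqref{eq:bip} gives $d\le3g/\eta^3$. We conclude that $|D|\le10g/\eta^3$ and $|V(N)\triangle V(N^*)|\le a+|D|\le14g/\eta^3$.
\end{proof}

Let $G^U$ be the truncation with $(\alpha,\beta)=(\frac13,1)$, and let $G^W$ be the one with $(\alpha,\beta)=(1,\frac13)$. Lemma~\ref{lem:bip} applies to both with $\eta=\frac16$. We measure progress by $\Phi(G)=\sum_{u\in U}\max\{\deg(u)-1,0\}$.

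\begin{lemma}\label{lem:half}
If $s_e(x)\ge-\frac13$ for all $e$, then $\Phi(G^U)+\Phi(G^W)\le\Phi(G)$.
\end{lemma}

\begin{proof}
Suppose that $e=\{u,w\}$ with $u\in U$ survives in both truncations. Then $x(\succ_u e)<\frac13$ and $x(\succeq_u e)=1+s_e(x)-x(\succ_w e)>\frac13$. Each man has at most one such pair. So his degrees in $G^U$ and $G^W$ sum to at most $\deg(u)+1$, and each of them is at most $\deg(u)$. The inequality follows for each man separately.
\end{proof}

\subsection{The Algorithms}\label{sub:a}

\begin{theorem}\label{th:sm}
A stable matching of an SM instance can be computed deterministically in $O(q\log^2n)\subseteq O(n\log^2 n)$ rounds.
\end{theorem}

\begin{proof}
Repeat the following $\lceil2\log_2n\rceil$ times in each connected component of the current instance.
\begin{enumerate}
\item Use Lemma~\ref{lem:dyn} with $T=O(q\log n)$ to compute $x$ with error less than $6^{-3}/25$ and with $s(x)\ge-\frac13$.
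\item Compute $\Phi(G^U)$ and $\Phi(G^W)$, and continue with a truncation attaining the smaller value.
\end{enumerate}
Each repetition takes $O(q\log n)$ rounds. By Lemma~\ref{lem:bip}, every stable matching of the new instance is stable in the old one. By Lemma~\ref{lem:half}, we end with $\Phi=0$, that is, every man has at most one pair. Each woman now takes her best remaining pair, if she has one, which gives a stable matching.
\end{proof}

\begin{theorem}\label{th:eps}
Let $1/n\le\varepsilon\le1$, and suppose that the agents of an SM instance share $O(\log n)$ random bits. In $O(\varepsilon^{-1}\log^3n)$ rounds, they can compute, with high probability, a matching $M$ and a set $D$ of fewer than $\varepsilon n$ unmatched agents such that $M$ is stable in $G-D$.
\end{theorem}

\begin{proof}
Let $L=\lceil3\log_2n\rceil$ and $G_0=G$. For $j=0,\dots,L-1$, compute weights for $G_j$ with $s(x)\ge-\frac13$ and error $g<\varepsilon n/(25\cdot6^3L)$. By Lemma~\ref{lem:dyn}, this takes $O(\varepsilon^{-1}\log^2n)$ rounds. Let $G_{j+1}$ be $G_j^U$ or $G_j^W$ according to the $j$-th shared bit. By Lemma~\ref{lem:half}, $\Ex[\Phi(G_L)]\le n^22^{-L}\le1/n$. So with high probability $\Phi(G_L)=0$, and we obtain a stable matching $M$ of $G_L$ as before.

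Let $D$ consist of the agents that were committed in some step and are not matched by $M$. A pair blocking $M$ in $G$ was deleted in some step, and the agent that deleted it belongs to $D$. To bound $|D|$, fix a stable matching $N_j$ of each $G_j$, with $N_L=M$. An agent of $D$ that was committed in step $j$ is either unmatched in $N_{j+1}$ or lies in $V(N_i)\triangle V(N_{i+1})$ for some $i>j$. Summing Lemma~\ref{lem:bip} over all steps gives $|D|<\varepsilon n$.
\end{proof}

The usual path construction (cf.~\cite{FKPS}) shows that these bounds are tight up to logarithmic factors.

\begin{proposition}\label{pr:lb}
Let $b$ be an integer with $1\le b\le n/16$. Suppose that an algorithm outputs, with probability greater than $2/3$, a matching that is stable after the removal of fewer than $b$ agents. Then it needs $\Omega(n/b)$ rounds, even with shared randomness and unbounded messages.
\end{proposition}

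\begin{proof}
Take $4b$ disjoint paths $v_1,\dots,v_\ell$ with $\ell=\lfloor n/(4b)\rfloor$, in which every agent prefers its neighbor of lower index. In each path, delete $\{v_1,v_2\}$ independently with probability $1/2$. Each path has a unique stable matching, and whether it matches $v_\ell$ depends on this deletion. After fewer than $\ell-2$ rounds, the output of $v_\ell$ is independent of the deletion and is therefore wrong with probability at least $1/2$. Hence, with probability at least $1/3$, at least $b$ paths are wrong, and an agent must be removed from each of them.
\end{proof}

\section{Stable Roommates}\label{sec:sr}

In SR there are no sides, so all agents must use thresholds above $1/2$. Such a truncation may delete nothing: each agent might have weight $1/2$ on both its first and its last choice. We therefore make progress in a different way, by finding a stable matching ``in the middle'' of an associated SM instance and using it to split $G$.

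\subsection{The Double Cover}

The \emph{double cover} $H$ of $G$ has a man $v^+$ and a woman $v^-$ for each agent $v$, and the pairs $\{u^+,v^-\}$ and $\{v^+,u^-\}$ for each pair $\{u,v\}$. Preferences are copied from $G$. The agents of $G$ can simulate $H$ with constant overhead. Exchanging all signs maps a stable matching $N$ of $H$ to a stable matching $\bar N$. The stable matchings of $G$ correspond to those with $N=\bar N$. In particular, by Fact~\ref{fact}, all stable matchings of $G$ match the same agents.

Let $N$ be a stable matching of $H$. By Fact~\ref{fact}, applied to $N$ and $\bar N$, it matches either both copies of $v$ or neither. In the first case, let $v_N^+$ and $v_N^-$ be the pairs of $v^+$ and $v^-$ in $N$, viewed as pairs of $G$. Let $\mathrm{hi}(v)$ be the better and $\mathrm{lo}(v)$ the worse of the two. In $N\vee\bar N$, the man $v^+$ has $\mathrm{hi}(v)$ and the woman $v^-$ has $\mathrm{lo}(v)$. In $N\wedge\bar N$, it is the other way round.

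\begin{lemma}\label{lem:med}
If $G$ is solvable, then it has a stable matching that matches exactly the agents $v$ whose copies are matched by $N$, each by a pair $e$ with $\mathrm{hi}(v)\succeq_v e\succeq_v\mathrm{lo}(v)$.
\end{lemma}

\begin{proof}
View a stable matching $M^*$ of $G$ as a stable matching of $H$. In the stable matching $\bigl(M^*\vee(N\wedge\bar N)\bigr)\wedge(N\vee\bar N)$, both copies of $v$ get the median of $\mathrm{hi}(v)$, $\mathrm{lo}(v)$, and the pair of $v$ in $M^*$. So this matching corresponds to a stable matching of $G$.
\end{proof}

Let $G[N]$ arise from $G$ when each matched agent $v$ deletes all pairs worse than $\mathrm{lo}(v)$, and isolated agents are dropped. We call an instance \emph{reduced} if its double cover has a stable matching in which every man has his first choice and every woman has her last choice.

\begin{lemma}\label{lem:split}
Let $G$ be solvable.
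\begin{enumerate}
\item[(a)] $G[N]$ is solvable, and each of its stable matchings is stable in $G$.
\item[(b)] In $G[N]$, each agent $v$ has first choice $\mathrm{hi}(v)$ and last choice $\mathrm{lo}(v)$. Every component of $G[N]$ is reduced.
\item[(c)] Every component of $G[N]$ is a single pair or is contained in one of the sets $V_+=\{v: v_N^+\succ_v v_N^-\}$ and $V_-=\{v: v_N^-\succ_v v_N^+\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The matching from Lemma~\ref{lem:med} lies in $G[N]$, is stable there, and matches every agent that deleted a pair. Hence all stable matchings of $G[N]$ match these agents, and no deleted pair blocks them.

(b) Let $e=\{v,w\}$, where the copies of $v$ are unmatched or $e\succ_v\mathrm{hi}(v)$. As neither copy of $e$ blocks $N$, both copies of $w$ have a pair better than $e$. So $w$ deletes $e$. On the other hand, no pair used by $N$ is deleted. This proves the first statement, and $N\vee\bar N$ witnesses the second.

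(c) If $v_N^+=v_N^-=\{v,w\}$, then $w_N^+=w_N^-=\{v,w\}$, and this pair is a component by (b). Suppose that a pair $e=\{v,w\}$ of $G[N]$ has $v\in V_+$ and $w\in V_-$. Then $e\succeq_v v_N^-$ and $e\succeq_w w_N^+$. Since $\{w^+,v^-\}$ does not block $N$, it belongs to $N$, and so $e=\mathrm{lo}(v)=\mathrm{lo}(w)$. In $N\vee\bar N$, the woman $w^-$ has $e$, and hence so does $v^+$. Thus $\mathrm{hi}(v)=\mathrm{lo}(v)$, a contradiction.
\end{proof}

\subsection{Finding a Balanced Matching}\label{sub:bal}

In this subsection, $G$ is connected, reduced, and solvable, and its \emph{size} $\mu=\sum_v(\deg(v)-1)$ is positive. Let $\Lambda$ be the set of the $2\mu$ \emph{literals} $(v^+,i)$ and $(v^-,i)$ with $1\le i<\deg(v)$. For weights $x$ on the pairs of $H$, define
\[
z_{(v^+,i)}(x)=x(\text{first $i$ pairs of }v^+),\qquad z_{(v^-,i)}(x)=1-x(\text{first $i$ pairs of }v^-).
\]
For a stable matching $N$ of $H$, let $Z(N)=\{j\in\Lambda:z_j(N)=1\}$, and let $\mathcal Z$ be the family of all these sets. The \emph{density} of $Z\subseteq\Lambda$ is $\omega(Z)=|Z|/|\Lambda|$. The family $\mathcal Z$ has three properties:
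\begin{itemize}
\item It is closed under union and intersection, by Fact~\ref{fact}.
\item It contains $\Lambda$ and $\emptyset$, because $G$ is reduced.
\item It contains a set of density exactly $1/2$, because $G$ is solvable and a matching with $N=\bar N$ satisfies exactly one of $(v^+,i)$ and $(v^-,i)$.
\end{itemize}

\begin{lemma}\label{lem:size}
If $\gamma\le\omega(Z(N))\le1-\gamma$, then every component of $G[N]$ has size at most $(1-\gamma)\mu$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:split}(b), an agent $v$ contributes to the size of $G[N]$ at most the number of indices $i$ such that exactly one of $v_N^+$ and $v_N^-$ is among its first $i$ pairs in $G$. For such an index, both literals lie in $Z(N)$ if $v\in V_+$, and neither does if $v\in V_-$. So $V_+$ contributes at most $|Z(N)|/2$, and $V_-$ contributes at most $|\Lambda\setminus Z(N)|/2$. Now apply Lemma~\ref{lem:split}(c).
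\end{proof}

Fix $J=\lceil\log_2(128n^2)\rceil$, $\gamma=1/(48J)$, and $\eta=\gamma/7$. We call $N$ \emph{balanced} if $\gamma\le\omega(Z(N))\le1-\gamma$. To find a balanced matching, we first show that linear functions can be approximately maximized over $\mathcal Z$.

\begin{lemma}\label{lem:opt}
Let $f(x)=\sum_{j\in\Lambda}\phi_jz_j(x)$ with $\sum_j|\phi_j|\le2$, where each agent knows the coefficients of its literals. In $O(q\log^5n)$ rounds, the agents can compute a random stable matching $N$ of $H$ such that $\Ex[f(N)]\ge f(N^*)-\gamma$ for every stable matching $N^*$ of $H$.
\end{lemma}

\begin{proof}
Let $\kappa=\eta^3/250$. Apply Lemma~\ref{lem:dyn} to $H$ with $M_1=\emptyset$, $c=-\kappa\nabla f$, and $T=O(q\log n/\eta^4)$. Note that $\|c\|_\infty\le2\kappa$. We obtain $x$ with $s(x)\ge-\eta$ and
\[
\ip{s(x)}{x-N'}\le\kappa\eta+\kappa\bigl(f(x)-f(N')\bigr)\qquad\text{for every matching }N'.
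\]
For $N'=N^*$, the left-hand side is nonnegative, so $f(x)\ge f(N^*)-\eta$. As the loads are at most $4$, we always have $|f(x)-f(N')|\le8$. Hence $x$ has error at most $9\kappa<\eta^3/25$. Every agent of $H$ is matched by $N^*$, so by \eqref{eq:id} all loads are at most $1+\eta$. Thus $z_j(x)\in[-\eta,1+\eta]$ for all $j$.

The leader draws $\theta$ uniformly from $\{0,\eta,2\eta,\dots,1-\eta\}$. The men truncate with threshold $\alpha=\theta+\eta$, and the women with threshold $\beta=1-\theta+\eta$. Let $N$ be the stable matching of the truncation computed by Theorem~\ref{th:sm}. By Lemma~\ref{lem:bip}, it is stable in $H$, and so it matches all agents. We claim that
\begin{equation}\label{eq:sand}
z_j(x)>\theta+2\eta\ \Rightarrow\ j\in Z(N),\qquad z_j(x)<\theta-2\eta\ \Rightarrow\ j\notin Z(N).
\end{equation}
Let $j=(v^+,i)$. In the first case, $v^+$ deletes all pairs after his $i$-th. In the second case, each of his first $i$ pairs $e=\{v^+,w^-\}$ satisfies $x(\succ_{w^-}e)\ge1-\eta-z_j(x)>\beta$ and is deleted by $w^-$. Now let $j=(v^-,i)$. In the second case, the first $i$ pairs of $v^-$ have weight more than $\beta$, so she deletes all later ones. In the first case, each of her first $i$ pairs $e=\{w^+,v^-\}$ satisfies $x(\succ_{w^+}e)\ge z_j(x)-\eta>\alpha$ and is deleted by $w^+$. This proves \eqref{eq:sand}.

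Averaging \eqref{eq:sand} over $\theta$ gives $|\Pr[j\in Z(N)]-z_j(x)|\le3\eta$. Therefore, $\Ex[f(N)]\ge f(x)-6\eta\ge f(N^*)-7\eta$.
\end{proof}

The objective that we use rewards a set for containing more than its share of a random sample. A small sample can be exploited well, whereas a very large one cannot be exploited at all. We show that this advantage can only be lost at sample sizes for which good solutions tend to be balanced.

\begin{lemma}\label{lem:bal}
There is a procedure with $O(q\log^6n)$ rounds that finds a balanced stable matching of $H$ with probability at least $1/9$.
\end{lemma}

\begin{proof}
For each $r\in\{1,2,4,\dots,2^{J-1}\}$, independently, draw a sample $S$ of $r$ uniform literals with replacement. This takes $O(q)$ rounds, since it suffices to distribute the numbers of draws down a spanning tree. Let $\sigma_S(Z)$ be the fraction of draws that lie in $Z$, and let $f_S(Z)=\sigma_S(Z)-\omega(Z)$. This function has the form required in Lemma~\ref{lem:opt}. Apply that lemma and test whether the result is balanced. Let $p_r$ be the probability that it is.

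Define $h(r)=\Ex\bigl[\max_{Z\in\mathcal Z}f_S(Z)\bigr]$ for samples of size $r$.

\begin{claim}
We have $h(1)\ge1/4$ and $h(2^J)\le1/16$.
\end{claim}

Let $Z_j$ be the smallest set of $\mathcal Z$ containing $j$, and let $j$ and $j'$ be independent uniform literals. If both $j'\in Z_j$ and $j\in Z_{j'}$, then $j$ and $j'$ lie on the same side of a fixed set in $\mathcal Z$ of density $1/2$. This has probability at most $1/2$. By symmetry, $\Ex[\omega(Z_j)]=\Pr[j'\in Z_j]\le3/4$, and so $h(1)\ge1/4$. For the second bound, $f_S(Z)$ is at most half the $\ell_1$-distance between the empirical and the uniform distribution. Bounding the deviation in each coordinate by its standard deviation gives $h(r)\le\frac12\sqrt{|\Lambda|/r}$. Since $|\Lambda|\le2n^2$, the claim follows.

\begin{claim}
We have $h(2r)\ge h(r)-3\gamma-p_r$.
\end{claim}

Let $Z$ be the set found for a sample $S$ of size $r$. Put $Z^\circ=Z$ if $\omega(Z)\le1-\gamma$, and $Z^\circ=\emptyset$ otherwise. In the latter case $f_S(Z)\le\gamma$. Hence
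\[
\Ex[f_S(Z^\circ)]\ge h(r)-2\gamma\qquad\text{and}\qquad\Ex[\omega(Z^\circ)]\le\gamma+p_r .
\]
Take two independent copies $(S_1,Z_1^\circ)$ and $(S_2,Z_2^\circ)$. Together, $S_1$ and $S_2$ form a sample of size $2r$, for which $Z_1^\circ\cup Z_2^\circ\in\mathcal Z$ has value at least
\[
\tfrac12\bigl(\sigma_{S_1}(Z_1^\circ)+\sigma_{S_2}(Z_2^\circ)\bigr)-\omega(Z_1^\circ)-\omega(Z_2^\circ).
\]
The expectation of this expression is $\Ex[f_S(Z^\circ)]-\Ex[\omega(Z^\circ)]$, which proves the claim.

Summing the second claim over the $J$ sample sizes yields $\sum_r p_r\ge\frac14-\frac1{16}-3\gamma J=\frac18$. So some trial succeeds with probability at least $1-e^{-1/8}>1/9$.
\end{proof}

\subsection{The Algorithm}

\begin{theorem}\label{th:sr}
There is a randomized algorithm with $O(q\log^8n)\subseteq O(n\log^8n)$ rounds that, with high probability, finds a stable matching of any solvable SR instance. In a connected network, it never outputs an unstable matching, and it reports unsolvable instances as such.
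\end{theorem}

\begin{proof}
The algorithm works as follows.
\begin{enumerate}
\item Compute a stable matching $N$ of the double cover by Theorem~\ref{th:sm}, and replace $G$ by $G[N]$.
\item Perform $\Theta(\log^2n)$ phases. In a phase, each component $G'$ of positive size runs the procedure of Lemma~\ref{lem:bal}. If it finds a balanced matching $N$, then $G'$ is replaced by $G'[N]$.
\item Check whether the remaining pairs form a stable matching of the original instance. If so, output it. Otherwise, report that the instance is unsolvable.
\end{enumerate}

\emph{Correctness.} The last step ensures that an output matching is stable. Suppose that $G$ is solvable. By Lemma~\ref{lem:split}, after Step~1 all components are always solvable and reduced, and every stable matching of the current instance is stable in the original one. Fix an agent. As long as its component has positive size, each phase multiplies this size by at most $1-\gamma$ with conditional probability at least $1/9$, by Lemmas~\ref{lem:size} and~\ref{lem:bal}. After $O(\gamma^{-1}\log n)=O(\log^2n)$ such successes, the size is zero. By a Chernoff bound and a union bound over the agents, with high probability all components end up being single pairs. These pairs form the unique stable matching of the final instance.

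\emph{Running time.} Different components work simultaneously, so a phase takes $O(q\log^6n)$ rounds. Step~3 consists of local tests and one aggregation.
\end{proof}

\section{Adapting a Matching}\label{sec:adapt}

We now assume that the agents currently use a matching $M_1$ of $G$, which need not be stable. For example, $M_1$ may be what remains of a stable matching after agents have arrived, left, or changed their preferences. As in~\cite{BH,BCKLN}, a bound $k\ge1$ on the necessary change is part of the input.

\begin{theorem}\label{th:adapt}
Suppose that an SR instance has a stable matching $M^*$ with $|M_1\triangle M^*|\le k$. In $O(k\log^9n)$ rounds, the agents can compute, with high probability, a stable matching $M$ with $|M_1\triangle M|=O(k\log n)$. For SM, there is a deterministic algorithm with $O(k\log^3n)$ rounds.
\end{theorem}

\begin{proof}
We may assume that $k\le n$. Apply Lemma~\ref{lem:dyn} with $M_1$, $c=0$, and $T=C'k\log^2n$ for a sufficiently large constant $C'$. Let $G'$ be the truncation in which every agent has threshold $2/3$. We show that $G'$ has small components and that it suffices to solve $G'$.

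\emph{The components are small.} By Lemma~\ref{lem:dyn}(a) and \eqref{eq:id}, we have $|x(v)-M^*(v)|\le0.1$ for all $v$. By Lemma~\ref{lem:dyn}(b), we have $s(x)\ge-0.1$. Call an agent \emph{settled} if its pairs outside $M^*$ have total weight at most $0.1$. Let $X$ consist of the unsettled agents and their partners in $M^*$. By Lemma~\ref{lem:dyn}(c), $|X|\le40C(k+1)\log n$.

Let $e=\{u,v\}\notin M^*$ with $u$ settled. If $u$ has a pair in $M^*$ that it prefers to $e$, then this pair has weight at least $0.8$, and $u$ deletes $e$. Otherwise, $x(\succeq_u e)\le0.1$. Then $x(\succ_v e)\ge0.8$, and $v$ deletes $e$. Moreover, a settled agent never deletes its pair in $M^*$. Consequently, outside $X$, the instance $G'$ consists only of isolated agents and the pairs of $M^*$, each of which is a component. All other components lie in $X$.

\emph{It suffices to solve $G'$.} Copy $x$ to both copies of each pair, obtaining weights $\tilde x$ on the double cover $H$ of $G$. The double cover $H'$ of $G'$ is the truncation of $H$ with respect to $\tilde x$. Let $N$ be any stable matching of $H'$, and let $z_e$ be half the number of copies of $e$ in $N$. Then $z$ has loads at most $1$ and agrees with $M^*$ on all pairs not contained in $X$. So it differs from $M_1$ in at most $k+2|X|$ entries. Let $D$ be the set of committed agents of $H$ not matched by $N$. Lemmas~\ref{lem:trunc} and~\ref{lem:dyn}(a) give
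\[
\frac{|D|}6\le\ip{s(\tilde x)}{\tilde x-N}=2\ip{s(x)}{x-z}\le\frac{2C(k+2|X|+1)\log n}{T}<\frac16 .
\]
Thus $D=\emptyset$, and every stable matching of $H'$ is stable in $H$. In particular, every stable matching of $G'$ is stable in $G$. Furthermore, $G'$ is solvable. Indeed, Lemma~\ref{lem:med}, applied to $N$, gives a stable matching of $G$ in which each matched agent $v$ has a pair at least as good as $\mathrm{lo}(v)$. Since $v$ did not delete $\mathrm{lo}(v)$, this matching lies in $G'$.

Finally, solve $G'$ by Theorem~\ref{th:sr} or Theorem~\ref{th:sm} with $q=O(k\log n)$. The resulting matching $M$ agrees with $M^*$ outside $X$, so $|M_1\triangle M|\le k+|X|$.
\end{proof}

The bound $\Omega(k)$ in Table~\ref{tab} follows from Proposition~\ref{pr:lb} with $b=1$ and $M_1=\emptyset$, applied to $k$ of the agents. We conclude with the problem of Boehmer and Heeger~\cite{BH}.

\begin{corollary}\label{cor}
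Let $Q$ be a set of forced pairs and $P$ a set of forbidden pairs. Suppose that there is a stable matching $M^*$ with $Q\subseteq M^*$, $P\cap M^*=\emptyset$, and $|M_1\triangle M^*|\le k$. If $P=\emptyset$, then a stable matching $M\supseteq Q$ with $|M_1\triangle M|=O(k\log n)$ can be computed within the bounds of Theorem~\ref{th:adapt}. In a connected network of diameter $\delta$, one can also ensure $P\cap M=\emptyset$ at the cost of a factor $2^{|P|}$ and $O(\delta)$ additional rounds.
\end{corollary}

\begin{proof}
For each $e\in Q$, both agents of $e$ delete all their other pairs. If $u\in e$ prefers a pair $f=\{u,w\}$ to $e$, then $w$ is \emph{marked} and deletes $f$ and all worse pairs. Following the guessing step of~\cite{BH}, for each $e\in P$ we guess an agent of $e$ that prefers its pair in $M^*$ to $e$. This agent is marked and deletes $e$ and all worse pairs.

For a correct guess, $M^*$ is a stable matching of the resulting instance and matches all marked agents. Hence every stable matching of this instance matches the marked agents. It also contains $Q$ and avoids $P$, so no deleted pair blocks it. Apply Theorem~\ref{th:adapt} to the new instance and the surviving part of $M_1$, which lacks at most $k$ pairs of $M_1$.

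If $P\ne\emptyset$, the agents number the pairs of $P$ along a spanning tree and try all guesses, stopping each run at its time bound. They check the results locally and select a closest valid one by a pipelined aggregation in $O(\delta+2^{|P|})$ rounds.
\end{proof}

\section{Conclusion}

We have shown that stable matchings can be found in a near-linear number of rounds, in both the marriage and the roommates setting, and that a matching can be adapted in a number of rounds that is near-linear in the necessary change. In contrast to proposal-based and rotation-based algorithms, our algorithms discard large parts of the preference lists at once, guided by approximate weights.

Three questions remain. First, our algorithms return some stable matching, and we do not know whether the man-optimal one can be found equally fast. Second, our adaptation result loses a factor of $O(\log n)$ in the number of changed pairs, whereas the centralized algorithm of~\cite{BH} finds a closest matching. Third, the linear lower bound relies on networks of large diameter. For logarithmic diameter, a gap remains between the bound $\Omega(\sqrt n/\log n)$ of~\cite{KP} and our near-linear upper bounds.

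\end{document}
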